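\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Wip}{\mathrm{A}_+^1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\na}[1]{\|#1\|_{\mathrm A}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exact rates of approximation of semigroups]
{Exact convergence rates in approximation formulas for operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, up to constants, the error of the Yosida, Dunford-Segal and Euler approximations of a bounded $C_0$-semigroup on each individual vector. On a bounded time interval the error is equivalent to an explicit modulus of smoothness of the orbit. Two-sided estimates of this kind are proved for all approximations generated by a Bernstein function or by a completely monotone function, without moment conditions and without spectral conditions on the generator. We also obtain a converse inequality at a single time, with a remainder of the best possible order.
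\end{abstract}

\maketitle

\section{Introduction}

The exponential formulas of Yosida, Dunford-Segal and Euler recover a $C_0$-semigroup from bounded functions of its generator. Their speed of convergence depends on the smoothness of the initial vector and on the smoothing produced by the semigroup. The purpose of this paper is to describe that dependence exactly.

Throughout, $-A$ generates a bounded $C_0$-semigroup $(e^{-tA})_{t\ge0}$ on a Banach space $X$, and $M:=\sup_{t\ge0}\|e^{-tA}\|$. Gomilko and Tomilov \cite{GT} placed the three formulas within the two schemes
\begin{equation}\label{schemes}
e^{-nt\varphi(A/n)}\to e^{-tA},\qquad g(tA/n)^n\to e^{-tA},\qquad n\to\infty,
\end{equation}
where $\varphi$ is a Bernstein function and $g=e^{-\varphi}$. Gomilko, Kosowicz and Tomilov \cite{GKT} then allowed $g$ to be a general completely monotone function. The basic results of these papers read as follows.

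\begin{thm}\label{known}
Let $\alpha\in(0,2]$, $x\in\dom(A^\alpha)$, $t>0$ and $n\in\N$.
\begin{itemize}
\item[(i)] \cite{GT} If $\varphi$ is Bernstein, $\varphi(0)=0$, $\varphi'(0+)=1$ and $|\varphi''(0+)|<\infty$, then
\[
\|e^{-nt\varphi(A/n)}x-e^{-tA}x\|\le 8M\big(|\varphi''(0+)|t/n\big)^{\alpha/2}\|A^\alpha x\|.
\]
\item[(ii)] \cite{GKT} If $g$ is completely monotone, $g(0)=1$, $g'(0+)=-1$ and $g''(0+)<\infty$, then
\[
\|g(tA/n)^nx-e^{-tA}x\|\le 4M\big((g''(0+)-1)t^2/n\big)^{\alpha/2}\|A^\alpha x\|.
\]
\end{itemize}
\end{thm}

For bounded analytic semigroups both papers improve the order to $1/n$. Earlier upper bounds are due, among others, to Ditzian \cite{Di}, Brenner and Thom\'ee \cite{BT}, Butzer and Hahn \cite{BH} and Pfeifer \cite{Pf}; Kov\'acs \cite{Kov} treated Euler's formula on Favard spaces. The optimality proved in \cite{GT} concerns the worst vector of $\dom(A^\alpha)$ and requires a large spectrum. It does not tell us the rate for a given $A$ and a given $x$.

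We determine this rate. Let
\[
\omega(y,h):=\sup_{0\le r\le h}\|(I-e^{-rA})^2y\|,\qquad y\in X,\ h>0.
\]
We write $P\asymp Q$ if $P\le CMQ$ and $Q\le CMP$, with $C$ independent of $A$, $X$, $x$, $t$ and $n$.

\begin{thm}\label{classical}
For all $x\in X$ and $n\in\N$ the following hold.
\begin{itemize}
\item[a)] {\rm[Yosida's approximation]} If $t\ge1/n$, then
\[
\sup_{0\le s\le t}\|e^{-nsA(n+A)^{-1}}x-e^{-sA}x\|\asymp\sup_{0\le s\le t}\omega\Big(e^{-sA}x,\sqrt{\frac sn}+\frac1n\Big).
\]
\item[b)] {\rm[Dunford-Segal approximation]} If $t\ge1/n$, then
\[
\sup_{0\le s\le t}\|e^{-ns(1-e^{-A/n})}x-e^{-sA}x\|\asymp\sup_{0\le s\le t}\omega\Big(e^{-sA}x,\sqrt{\frac sn}+\frac1n\Big).
\]
\item[c)] {\rm[Euler's approximation]} If $t>0$, then
\[
\sup_{0<s\le t}\|(1+sA/n)^{-n}x-e^{-sA}x\|\asymp\sup_{0<s\le t}\omega\Big(e^{-sA}x,\frac s{\sqrt n}\Big).
\]
\end{itemize}
\end{thm}

Since $\omega(y,h)\le CMh^\alpha\|A^\alpha y\|$, the upper estimates contain the rates of Theorem \ref{known} for these formulas. The factor $e^{-sA}$ accounts for the better rates of analytic semigroups, and for the intermediate rates found in Section \ref{secanal}. If $-A$ generates a bounded group, the right-hand side of c) is comparable to $\omega(x,t/\sqrt n)$. In that case the rate $O(n^{-\alpha/2})$ \emph{characterizes} the Favard space of \cite{Kov}.

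Theorem \ref{classical} is a special case of two results which cover the schemes \eqref{schemes} whenever they converge for scalar $A$. No second derivative at zero is required. For an operator $B$ defined on $\dom(A)$ consider Peetre's functional
\[
K(y;B):=\inf\{\|y-v\|+\|Bv\|:\ v\in\dom(A)\}.
\]

\begin{thm}\label{mainB}
Let $\varphi$ be a Bernstein function with $\varphi(0)=0$ and $\varphi'(0+)=1$, and put $\tau(s):=\inf\{r>0: s\varphi(1/r)\le1\}$. Then for all $x\in X$ and $t>0$,
\[
\sup_{0<s\le t}\|e^{-s\varphi(A)}x-e^{-sA}x\|\asymp\sup_{0<s\le t}K\big(e^{-\tau(s)A}x;\,s(A-\varphi(A))\big),
\]
and the constant $C$ is absolute.
\end{thm}

As $C$ does not depend on $\varphi$, one may replace $\varphi$ by $n\varphi(\cdot/n)$, and this settles the first scheme in \eqref{schemes}. For the second one we assume that
\begin{equation}\label{g}
g\ \text{is completely monotone},\quad g(0)=1,\quad g'(0+)=-1,\quad g\not\equiv e^{-z}.
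\end{equation}
Put $\psi(z):=g(z)-1+z$, define $\sigma_n>0$ by $n\psi(1/(n\sigma_n))=1$, and let
\[
\cE_n:=\sup_{0<s\le t}\|g(sA/n)^nx-e^{-sA}x\|,\qquad
\cK_n:=\sup_{0<s\le t}K\big(e^{-sA}x;\,n\psi(sA/n)\big).
\]

\begin{thm}\label{mainG}
Let $g$ satisfy \eqref{g}. There are $C,c>0$, depending only on $g$, such that the following hold for all $x\in X$, $t>0$ and $n\in\N$.
\begin{itemize}
\item[(i)] $\cE_n+e^{-cn}\omega(x,t)\asymp\cK_n+e^{-cn}\omega(x,t)$.
\item[(ii)] If $\int_1^\infty g(z)z^{-1}\,dz<\infty$, then $\cE_n\asymp\cK_n$. For arbitrary $g$, the same relation holds for $n\ge n_0(g,A,x,t)$.
\item[(iii)] $\sup_{0<s\le t}\omega(e^{-sA}x,\sigma_ns)\le CM\cE_n$.
\item[(iv)] If $g''(0+)<\infty$, then $\cK_n\asymp\sup_{0<s\le t}\omega(e^{-sA}x,s/\sqrt n)$.
\end{itemize}
\end{thm}

The integral condition in (ii) is necessary if the equivalence is to hold for all $n$ (Example \ref{exlog}). At a single time the error may vanish accidentally. The next theorem shows that this can happen only at an exponentially small level, and Example \ref{exzero} shows that the order $e^{-c\sqrt n}$ in it is the right one.

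\begin{thm}\label{fixed}
Let $g=\mathcal L\nu$ satisfy \eqref{g} and $g''(0+)<\infty$. For every $\theta>0$ there are $C,c>0$, depending only on $g$ and $\theta$, such that the following hold for all $x\in X$, $t>0$ and $n\in\N$.
\begin{itemize}
\item[(i)] If $\theta<1$, then
\[
\|g(tA/n)^nx-e^{-tA}x\|\le CM\big(\omega(e^{-\theta tA}x,t/\sqrt n)+e^{-cn}\omega(x,t)\big).
\]
\item[(ii)] If $\theta>1$ and $\nu$ has a nonzero absolutely continuous part, then
\[
\omega(e^{-\theta tA}x,t/\sqrt n)\le CM\big(\|g(tA/n)^nx-e^{-tA}x\|+e^{-c\sqrt n}\|x\|\big).
\]
\end{itemize}
\end{thm}

Our lower bounds are strong converse inequalities in the sense of Ditzian and Ivanov \cite{DI}, and the closest earlier work belongs to the approximation theory of scalar functions. On a weak orbit $\langle e^{-\cdot A}x,x^*\rangle$ the three classical formulas act as the Phillips, Sz\'asz-Mirakyan and Post-Widder operators. For these operators, strong converse inequalities in the supremum norm over the \emph{whole} half-line are known; see Heilmann and Tachev \cite{HT}, Totik \cite{To}, Adell and Sang\"uesa \cite{AS}, and also \cite{Sa}. Thus the limiting case $t=\infty$ of Theorem \ref{classical} is in essence not new. Those results concern kernels of finite variance with special structure, and they do not estimate the error on $[0,t]$ or at one time. To our knowledge, Theorem \ref{classical} for finite $t$ and Theorems \ref{mainB}--\ref{fixed} are new. We do not optimize constants, and we do not improve the numerical constants of \cite{GKT}.

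As in \cite{GT}, the proofs reduce to estimates in the algebra of Laplace transforms of bounded measures. The additional task is to \emph{divide} in this algebra. For that we use Hardy's inequality in the manner of Shea and Wainger \cite{SW}. The idea of iterating an operator until a Bernstein-type constant becomes small comes from \cite{DI} and from Knoop and Zhou \cite{KZ}.

\section{Notations}

We abbreviate $T(t):=e^{-tA}$ and write $\C_+=\{\re z>0\}$ and $r_-=\max(-r,0)$. The Dirac measure at $r$ is $\delta_r$, and $\mathcal L$ is the Laplace transform. The letters $C,c$ denote positive constants which may change from line to line. Unless stated otherwise they are absolute; in Section \ref{secG} they may depend on $g$ and $\theta$.

The norm $\sup_{t\ge0}\|T(t)x\|$ makes the semigroup contractive. Passing to it multiplies each error, modulus and $K$-functional by a number in $[1,M]$. We may therefore \emph{assume that $M=1$} in Sections \ref{secpre}--\ref{secG}.

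\section{Functional calculus and moduli of smoothness}\label{secpre}

Let $\mathrm A$ be the Banach algebra of functions $f(z)=\int_\R e^{-rz}\beta(dr)$, $z\in i\R$, where $\beta$ is a bounded measure, with the norm $\na f=|\beta|(\R)$. This norm is invariant under dilations of $z$ and under multiplication by $e^{-rz}$. The functions for which $\beta$ is carried by $[0,\infty)$ extend to $\overline{\C}_+$ and form the subalgebra $\Wip(\C_+)$. On it the Hille-Phillips calculus $f(A)=\int T(r)\beta(dr)$ is multiplicative, and $\|f(A)\|\le\na f$. We refer to \cite[Section 3]{GT} and \cite{SSV} for this calculus, its extension to Bernstein functions, and subordination.

If $U\ge0$ is a random variable with mean $u$, then Taylor's formula gives
\begin{equation}\label{taylor}
\na{z^{-j}(\E e^{-zU}-e^{-uz})}\le j^{-1}\E|U-u|^j,\qquad j=1,2.
\end{equation}
For $h>0$ we put
\[
w:=hz,\qquad q=q_h:=\frac w{1+w},\qquad V=V_h:=(1-q)^2(1+2q).
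\]
Then $\na q=2$, $\na{1-q}=1$ and $1-V=q^2(3-2q)$. From $1/q=1+1/w$ and $q_{Rh}/q_h=1+(R-1)/(1+Rw)$ we get
\begin{equation}\label{elem}
\na{(1-e^{-rz})/q_h}\le2+r/h\quad(r\ge0),\qquad \na{q_{Rh}/q_h}\le R\quad(R\ge1).
\end{equation}

\begin{lemma}\label{modulus}
For $y\in X$ and $h>0$ one has $c\,\omega(y,h)\le\|q_h(A)^2y\|\le C\omega(y,h)$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{elem}. For the second, use
\[
q^2=\frac{1+2w}{2(1+w)}\int_0^\infty(1-e^{-rw})^2e^{-r}\,dr
\]
and the standard inequality $\omega(y,rh)\le(1+r)^2\omega(y,h)$.
\end{proof}

Let $\mathcal P$ be the class of functions
\begin{equation}\label{classP}
\psi(z)=\int_{0+}^\infty(e^{-rz}-1+rz)\,\Pi(dr),
\end{equation}
where $\Pi\ne0$ is a positive measure with $\int r\,\Pi(dr)<\infty$. It is stable under dilations and multiplication by positive numbers. It contains $z-\varphi(z)$ for $\varphi\not\equiv z$ as in Theorem \ref{mainB}, and $g(z)-1+z$ for $g$ as in \eqref{g}. On $(0,\infty)$ the function $\psi(z)/z$ increases from $0$, while $\psi(z)/z^2$ decreases. If $\psi''(0+)<\infty$, then $\na{\psi/z^2}=\psi''(0+)/2$.

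The operator $\psi(A)$ is defined on $\dom(A)$. The functional $K(\cdot\,;\psi(A))$ is a seminorm dominated by $\|\cdot\|$, and for $f\in\Wip(\C_+)$ and $\lambda\ge1$,
\[
K(f(A)y;\psi(A))\le\na f\,K(y;\psi(A)),\qquad K(y;\lambda\psi(A))\le\lambda K(y;\psi(A)).
\]
These properties will be used without comment.

\section{Division estimates in $\Wip(\C_+)$}

We need Hardy's inequality \cite[Chapter 11]{Du}: every $F$ in the Hardy space $H^1(\C_+)$ is the Laplace transform of a function $u$ with $\int_0^\infty|u(r)|r^{-1}dr\le C\|F\|_{H^1}$. Consequently, if $m'\in H^1(\C_+)$ and $m(+\infty)=0$, then $m\in\Wip(\C_+)$ and $\na m\le C\|m'\|_{H^1}$. The second estimate below is a uniform version of the argument of \cite{SW}.

\begin{lemma}\label{division}
Let $\psi\in\mathcal P$ and $h>0$. Then the following two functions belong to $\Wip(\C_+)$, and
\[
\Big\|\frac{\psi}{w(1+w)}\Big\|_{\mathrm A}\le4\psi(1/h),\qquad
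\Big\|\frac{q_h^2}{\psi}\Big\|_{\mathrm A}\le\frac C{\psi(1/h)}.
\]
\end{lemma}

\begin{proof}
By dilation we may take $h=1$. We have
\[
\frac{e^{-rz}-1+rz}{z(1+z)}=\int_0^r\frac{1-e^{-vz}}{1+z}\,dv,
\]
and the integrand has norm at most $2\min(v,1)\le4(1-e^{-v})$. Integration against $\Pi$ gives the first estimate.

For the second one, write
\[
k(z):=\frac{\psi(z)}{z^2}=\int_{0+}^\infty r^2b(rz)\,\Pi(dr),\qquad b(\zeta):=\int_0^1(1-v)e^{-\zeta v}\,dv.
\]
For real $y\neq0$ one has $y^2b(iy)=(1-\cos y)-i(y-\sin y)$. By the maximum principle, $\re b>0$ in $\C_+$, and $\im b\le0$ in the first quadrant. Also, $b$ has no zeros in $\overline\C_+$, and $\zeta b(\zeta)\to1$ at infinity there. So $|b(\zeta)|$ is comparable to $(1+|\zeta|)^{-1}$ in $\overline\C_+$. Two integrations by parts give $|b'(\zeta)|\le C(1+|\zeta|)^{-2}$.

Put $\kappa(\rho):=\int r^2(1+r\rho)^{-1}\Pi(dr)$. For fixed $z\in\C_+$ all the values $b(rz)$ lie in one quadrant. Hence
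\[
|k(z)|\ge c\,\kappa(|z|),\qquad|k'(z)|\le C|\kappa'(|z|)|,\qquad \psi(1)\le C\kappa(1).
\]
The function $\ell:=1/\kappa$ is increasing. It is concave, since $2\kappa'^2\le\kappa\kappa''$ by the Cauchy-Schwarz inequality, and it satisfies $\ell(\rho)\le\ell(1)(1+\rho)$. Therefore $m:=q^2/\psi=(1+z)^{-2}k^{-1}$ vanishes at infinity, and
\[
|m'(z)|\le C\frac{\ell(1)+\ell'(|z|)}{(1+|z|)^2}\le C\frac{\ell(1)+\ell'(|y|)}{(1+|y|)^2},\qquad y=\im z\ne0.
\]
Finally, $\int_0^\infty\ell'(y)(1+y)^{-2}dy\le2\int_0^\infty\ell(y)(1+y)^{-3}dy\le2\ell(1)$. Thus $\|m'\|_{H^1}\le C/\psi(1)$, and Hardy's inequality applies.
\end{proof}

The lemma allows us to evaluate $K$-functionals.

\begin{cor}\label{realization}
Let $\psi\in\mathcal P$, $h>0$, $y\in X$ and $K:=K(y;\psi(A))$. Then
\begin{itemize}
\item[(i)] $K\le C\|q_h(A)^2y\|+\|(\psi V_h)(A)y\|$;
\item[(ii)] $\|q_h(A)^2y\|\le C(1+1/\psi(1/h))K$;
\item[(iii)] $\|(\psi V_h)(A)y\|\le C(1+\psi(1/h))K$;
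\item[(iv)] $\|(\psi V_h)(A)y\|\le C\psi''(0+)h^{-2}\|q_h(A)^2y\|$ if $\psi''(0+)<\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Note that
\begin{equation}\label{Vq}
\frac Vq=\frac{1+2q}{w(1+w)},\qquad\frac V{q^2}=\frac{1+2q}{w^2}.
\end{equation}
The first identity and Lemma \ref{division} give $\na{\psi V}\le C\psi(1/h)$. The second identity gives (iv). For (i), take $v=V(A)y$ in the definition of $K$. For (ii) and (iii), write $y=(y-v)+v$ with $v\in\dom(A)$, and use $q(A)^2v=(q^2/\psi)(A)\psi(A)v$ and $(\psi V)(A)v=V(A)\psi(A)v$.
\end{proof}

We shall also need a smoothing estimate. Its proof is the analytic form of Mineka's coupling; see \cite{Li}.

\begin{lemma}\label{smoothing}
Let $f\in\mathrm A$ be the transform of a probability measure $\beta$ which dominates $\kappa$ times Lebesgue measure on $[-d,0]$, where $\kappa,d>0$. Then $\na{q_1f^N}\le C(\kappa,d)N^{-1/2}$ for all $N\in\N$.
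\end{lemma}

\begin{proof}
Let $0<r\le d/2$, let $\gamma:=(\delta_0+\delta_r)/2$, and let $\beta_1$ be the uniform distribution on $[-d,-d/2]$. With $p:=\kappa d/2$ we have $\beta=p\,\beta_1*\gamma+(1-p)\beta_2$ for a probability measure $\beta_2$. The total variation of $(\delta_0-\delta_r)*\gamma^{*j}$ equals $2^{1-j}\max_i\binom ji\le2(j+1)^{-1/2}$. Expand $\beta^{*N}$ by the binomial formula, and let $J$ be binomial with parameters $N,p$. Then
\[
\na{(1-e^{-rz})f^N}\le2\,\E(J+1)^{-1/2}\le2\big(\E(J+1)^{-1}\big)^{1/2}\le2(pN)^{-1/2}.
\]
By telescoping, the left-hand side is at most $2(1+2r/d)(pN)^{-1/2}$ for every $r>0$. It remains to use $q_1=\int_0^\infty(1-e^{-rz})e^{-r}dr$.
\end{proof}

\section{Rates of approximation by subordinate semigroups}

\begin{proof}[Proof of Theorem \ref{mainB}]
If $\varphi(z)\equiv z$, both sides vanish. Otherwise $\psi:=z-\varphi\in\mathcal P$. Put
\[
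P_s:=e^{-s\varphi(A)},\qquad\Delta_s:=P_s-T(s),\qquad K_s(y):=K(y;s\psi(A)),
\]
and let $\cE$ and $\cK$ be the left-hand and right-hand sides in the theorem. Both are continuous seminorms of $x$, so we may assume that $x\in\dom(A)$. The function $\tau$ is nondecreasing, and $\tau(s)\le s$ because $\varphi(z)\le z$. If $\tau(s)>0$, then $s\varphi(1/\tau(s))=1$. If $\tau(s)=0$, then $s\varphi(\infty)\le1$.

\emph{Step 1: two basic inequalities.} Differentiating $P_rT(s-r)x$ in $r$, we obtain
\[
\Delta_sx=s\psi(A)v_s,\qquad v_s:=\frac1s\int_0^sP_rT(s-r)x\,dr.
\]
In particular, $\|\Delta_sv\|\le s\|\psi(A)v\|$ for all $v\in\dom(A)$. Since $\|\Delta_s\|\le2$,
\begin{equation}\label{B1}
\|\Delta_sy\|\le2K_s(y),\qquad y\in X.
\end{equation}
Moreover, $\|v_s-T(s)x\|\le\cE$ for $s\le t$. Hence
\begin{equation}\label{B2}
K_s(T(s)x)\le2\cE,\qquad K_s(P_sx)\le3\cE,\qquad 0<s\le t.
\end{equation}

\emph{Step 2: $\cE\le C\cK$.} Let $s\le t/2$, and let $S\ge0$ be a random variable with $\E e^{-zS}=e^{-s\varphi(z)}$. Since $\Delta_{2s}=\Delta_s(T(s)+P_s)$, \eqref{B1} gives
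\[
\|\Delta_{2s}x\|\le2\cK+2\,\E K_s(T(S)x).
\]
Let $N$ be the least $k\ge0$ such that $S\ge\tau(2^{-k}s)$. Then $K_s(T(S)x)\le2^N\cK$. If $\tau_k:=\tau(2^{-k}s)>0$, then
\[
\PP(N>k)\le e\,\E e^{-S/\tau_k}=e^{1-2^k},
\]
and if $\tau_k=0$ this probability is zero. So $\E2^N\le C$, and the claim follows.

\emph{Step 3: $\cK\le C\cE$.} Fix $s\le t$ and write $\tau=\tau(s)$. If $\tau\ge s/2$, then $K_s(T(\tau)x)\le2K_\tau(T(\tau)x)\le4\cE$ by \eqref{B2}. If $\tau=0$, then $\na{s\varphi}=2s\varphi(\infty)\le2$. In this case $x=(e^{s\varphi})(A)P_sx$, and $K_s(x)\le3e^2\cE$.

Let $0<\tau<s/2$. Then $\tau\psi(1/\tau)=1-\tau/s\ge1/2$. By Corollary \ref{realization}(ii) and \eqref{B2},
\begin{equation}\label{B3}
\|q_\tau(A)^2T(\tau)x\|\le CK_\tau(T(\tau)x)\le C\cE.
\end{equation}
Let $\mu$ be the L\'evy measure of $\varphi$. Split $\varphi=\varphi_1+\varphi_2$, where $\varphi_2(z):=\int_{(\tau,\infty)}(1-e^{-rz})\mu(dr)$. From $\varphi(1/\tau)=1/s$ and $\min(r,1)\le2(1-e^{-r})$ we get
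\[
s\mu((\tau,\infty))\le2,\qquad u:=s\varphi_1'(0+)\le2\tau.
\]
Hence $\na{e^{s\varphi_2}}\le e^4$, and \eqref{B2} yields $K_s(e^{-s\varphi_1(A)}T(\tau)x)\le3e^4\cE$.

The probability measure with Laplace transform $e^{-s\varphi_1}$ has mean $u$ and variance $s\int_{(0,\tau]}r^2\mu(dr)\le\tau u\le2\tau^2$. By \eqref{taylor} and $q_\tau^{-2}=(1+1/(\tau z))^2$,
\[
\na{(e^{-s\varphi_1}-e^{-uz})/q_\tau^2}\le C.
\]
Together with \eqref{B3} this gives $K_s(T(\tau+u)x)\le C\cE$. Hence $K_s(T(r)x)\le C\cE$ for all $r\ge3\tau$. Finally,
\[
T(\tau)x=(I-T(2\tau))^2T(\tau)x+2T(3\tau)x-T(5\tau)x,
\]
and the first term has norm at most $C\cE$ by \eqref{B3} and \eqref{elem}.
\end{proof}

\begin{cor}\label{boundedphi}
Let $\varphi$ in Theorem \ref{mainB} be bounded, with $|\varphi''(0+)|<\infty$. Then for $x\in X$ and $t\ge1$, with constants depending on $\varphi$,
\[
\sup_{0\le s\le t}\|e^{-s\varphi(A)}x-e^{-sA}x\|\asymp\sup_{0\le s\le t}\omega(e^{-sA}x,\sqrt s+1).
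\]
\end{cor}

\begin{proof}
For $s\ge1$ we have $s\psi(s^{-1/2})\ge\psi(1)$. So Corollary \ref{realization}(i), (ii), (iv) with $h=\sqrt s$ shows that
\begin{equation}\label{Kom}
K_s(y)\asymp\omega(y,\sqrt s),\qquad s\ge1.
\end{equation}
Since $s\varphi(2/s)\to2$ as $s\to\infty$, there is $s_1\ge1$ such that $\tau(s)\ge s/2$ for $s\ge s_1$. Thus $K_s(T(\tau(s))x)$ is at most $C\omega(T(s/2)x,\sqrt s)$ for $s\ge s_1$, and at most $s_1K_1(x)\le C\omega(x,1)$ for $s\le s_1$. This proves the upper estimate.

Conversely, for $1\le s\le t$ we have $\omega(T(s)x,\sqrt s+1)\le CK_s(T(s)x)\le C\cK$. For $s<1$ put $s_0:=\min(1,1/\varphi(\infty))$. Then $\tau(s_0)=0$, and
\[
\omega(T(s)x,\sqrt s+1)\le CK_1(x)\le Cs_0^{-1}K_{s_0}(x)\le C\cK.\qedhere
\]
\end{proof}

Parts a) and b) of Theorem \ref{classical} follow by applying the corollary to $A/n$ on $[0,nt]$, with $\varphi(z)=z/(1+z)$ and $\varphi(z)=1-e^{-z}$. Note also that \eqref{B1} and Corollary \ref{realization}(i), (iv) give $\|\Delta_sx\|\le C\omega(x,(s|\varphi''(0+)|)^{1/2})$ for every $s>0$. This contains Theorem \ref{known}(i) up to an absolute constant.

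\section{Rates of approximation by product formulas}\label{secG}

Let $g=\mathcal L\nu$ satisfy \eqref{g}, so that $\nu\neq\delta_1$ is a probability measure with mean $1$. Fix $n$, and put
\[
\sigma:=\sigma_n,\qquad a:=n\sigma,\qquad\psi_0(z):=e^{-z}-1+z,\qquad d(z):=g(z)-e^{-z}.
\]
Thus $\psi=\psi_0+d$ and $n\psi(1/a)=1$. On $(0,\infty)$ we have $z-1\le\psi_0\le\psi\le z$, so $1/n\le1/a\le2$. Since $\psi_0(z)\ge z^2/4$ on $(0,2]$, it follows that
\begin{equation}\label{sigma}
\frac1{2\sqrt n}\le\sigma\le1.
\end{equation}
If $g''(0+)<\infty$, then $\psi(z)\le g''(0+)z^2/2$, and so $\sigma\le C/\sqrt n$.

Let $\xi_1,\xi_2,\dots$ be independent random variables with law $\nu$, and put
\[
Z_k:=(\xi_1+\dots+\xi_k-k)/a,\quad0\le k\le n,\qquad Z:=Z_n.
\]
Then $\E Z_k=0$ and $Z_k\ge-1/\sigma$. The normalization $a$ plays the role of the $K$-function of Klass \cite{Kl}. For $s>0$ we shall always take $h:=\sigma s$, and we write
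\[
D_s(z):=g(sz/n)^n-e^{-sz}=e^{-sz}(L(hz)-1),\qquad L(w):=\E e^{-wZ}.
\]
With $x$ and $t$ fixed, put
\[
f_s(r):=\|q_{\sigma s}(A)^2T(r)x\|,\qquad\Omega:=\sup_{0<s\le t}f_s(s)\le4\|x\|.
\]
Each $f_s$ is nonincreasing. By \eqref{elem},
\begin{equation}\label{dil}
f_{Rs}(r)\le R^2f_s(r),\qquad R\ge1.
\end{equation}

\begin{lemma}\label{prob}
For $0\le k\le n$ and $\lambda>0$ one has $\E e^{-\lambda aZ_k}\le e^{n\psi(\lambda)}$. In particular,
\[
\E e^{-Z_k}\le e,\qquad\E e^{-2Z_k}\le e^4,\qquad\E|Z_k|\le2e.
\]
Moreover, $\PP(-C\le Z\le-c)\ge c$ for suitable $C,c>0$.
\end{lemma}

\begin{proof}
The first claim holds because $e^\lambda g(\lambda)\le e^{\psi(\lambda)}$. The next three follow from $\psi(2/a)\le4\psi(1/a)$ and $\E|Z_k|=2\E(Z_k)_-$.

For $0<\lambda\le2$ we have
\[
d(\lambda)=e^{-\lambda}\,\E\psi_0(\lambda(\xi_1-1))\ge\tfrac12e^{-2}\lambda^2\,\E(\xi_1-1)_-^2 .
\]
Since $\psi_0(\lambda)\le\lambda^2/2$, this gives $d(\lambda)\ge c_0\psi(\lambda)$ with $c_0=c_0(g)>0$. Taking $\lambda=1/a$, we get $\E e^{-Z}=(1+e^\lambda d(\lambda))^n\ge1+c_0$. On the other hand, $\E e^{-Z}\le e^c+e^2\,\PP(Z\le-c)^{1/2}$. So $\PP(Z\le-c)\ge2c$ for a small $c$. It remains to note that $\PP(Z<-C)\le e^{1-C}$.
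\end{proof}

\subsection{The converse inequality}

For $\epsilon\in[0,1]$ and $f\in\mathrm A$ with measure $\beta$, let
\[
\|f\|_{(\epsilon)}:=\int_\R e^{\epsilon r_-}|\beta|(dr).
\]
This norm is submultiplicative, and it equals $\na f$ on $\Wip(\C_+)$.

\begin{lemma}\label{bezout}
As functions of $w\in i\R$,
\begin{equation}\label{bez}
q^2=m_1(L-1)+m_2q^3,
\end{equation}
where $m_1$ and $e^{-w/\sigma}m_2$ belong to $\Wip(\C_+)$, and $\na{m_1}+\|m_2\|_{(1)}\le C$.
\end{lemma}

\begin{proof}
We reflect the negative values of $Z$. The function $\chi(w):=\E\psi_0(w|Z|)$ belongs to $\mathcal P$, and $\chi(1)\ge c$ by Lemma \ref{prob}. By Lemma \ref{division}, $m:=q^2/\chi$ lies in $\Wip(\C_+)$ and $\na m\le C$. Since $L(w)-1=\E\psi_0(wZ)$,
\[
L-1-\chi=2\,\E\big(\sinh(wZ_-)-wZ_-\big)=w^3p,
\]
where
\[
p(w):=\frac12\,\E\int_{-Z_-}^{Z_-}(Z_--|r|)^2e^{-wr}\,dr.
\]
The measure of $p$ is carried by $[-1/\sigma,\infty)$, and $\|p\|_{(1)}\le\frac13\E Z_-^3e^{Z_-}\le C$. Multiply the identity $q^2=m(L-1)-mpw^3$ by $(1-q)^3=(1+w)^{-3}$. This gives \eqref{bez} with $m_1=m(1-q)^3$ and $m_2=3-3q+q^2-mp$.
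\end{proof}

\begin{prop}\label{converse}
One has $\Omega\le C\cE_n$.
\end{prop}

\begin{proof}
Let $s\le t$, and let $\Theta$ be uniformly distributed on $[0,1]$ and independent of $Z$. Consider the time average
\[
G(z):=\int_0^1e^{-(1-u)sz}g(usz/n)^n\,du=e^{-sz}\,\E e^{-hz\Theta Z}.
\]
Then $G\in\Wip(\C_+)$, $\na G=1$ and $\|G(A)x-T(s)x\|\le\cE_n$. Hence
\[
\|G(A)^Nx-T(Ns)x\|\le N\cE_n,\qquad N\in\N.
\]
By Lemma \ref{prob}, the law of $\Theta Z$ dominates $c/C$ times Lebesgue measure on $[-c,0]$. So $\na{q_hG^N}\le CN^{-1/2}$ by Lemma \ref{smoothing}. Therefore, for $r\ge0$,
\[
\|q_h(A)^3T(r+Ns)x\|\le8N\cE_n+CN^{-1/2}f_s(r).
\]
Now put $w=hz$ in \eqref{bez}, multiply by $e^{-sz}$, and apply the resulting operator identity to $T(r+Ns)x$. We obtain
\[
f_s(r+(N+1)s)\le C_1N\cE_n+C_1N^{-1/2}f_s(r),
\]
where $C_1$ depends only on $g$.

Let $N\ge C_1^2$ and $R:=5N+6\le11N$. We apply the last inequality five times, starting from $r=s$, and then use \eqref{dil}:
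\[
f_{Rs}(Rs)\le R^2\big(5C_1N\cE_n+C_1^5N^{-5/2}f_s(s)\big)\le605C_1N^3\cE_n+121C_1^5N^{-1/2}\Omega.
\]
Fix $N$ so that the last coefficient is at most $1/2$, and take the supremum over $s\le t/R$. Since $\Omega<\infty$, the claim follows.
\end{proof}

\subsection{The principal part of the error}

Put $J_s(z):=n\psi(sz/n)V_h(z)$ and
\[
R_s:=\|D_s(A)x-J_s(A)T(s)x\|.
\]

\begin{prop}\label{direct}
Let $0<s\le t$ and $0<\theta<1$. Then
\begin{equation}\label{D1}
R_s\le C\big(f_s(\theta s)+e^{-cn}f_s(0)\big).
\end{equation}
If $\int_1^\infty g(z)z^{-1}dz<\infty$, then $R_s\le C\Omega$.
\end{prop}

\begin{proof}
Let $\eta:=s/n=h/a$ and $\Sigma_k:=s+hZ_k$. Then $\E e^{-z\Sigma_k}=g(\eta z)^ke^{-(n-k)\eta z}$. With $\Lambda(z):=n^{-1}\sum_{k=0}^{n-1}\E e^{-z\Sigma_k}$ we have $e^{-\eta z}D_s=nd(\eta z)\Lambda$. Consequently,
\begin{align*}
D_s-e^{-sz}J_s={}&\frac{1-e^{-\eta z}V}{q}\cdot qD_s+\frac{nd(\eta z)V}{q}\cdot q(\Lambda-e^{-sz})\\
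&-\frac{n\psi_0(\eta z)V}{q^2}\cdot q^2e^{-sz}.
\end{align*}
The three fractions belong to $\Wip(\C_+)$ and have norm at most $C$. For the first, use \eqref{elem}, $\eta/h\le2$ and $1-V=q^2(3-2q)$. For the second, use \eqref{Vq} and Lemma \ref{division}, together with $d=\psi-\psi_0$ and $n\psi_0(1/a)\le n\psi(1/a)=1$. For the third, use \eqref{Vq} and $\na{n\psi_0(\eta z)/w^2}=n/(2a^2)\le2$.

Next, $T(\Sigma_k)-T(s)=\pm T(\min(\Sigma_k,s))(I-T(h|Z_k|))$. So \eqref{elem} gives
\[
R_s\le C\max_{0\le k\le n}\E\big[(2+|Z_k|)f_s(\min(\Sigma_k,s))\big].
\]
The event $\{\Sigma_k\ge\theta s\}$ contributes at most $Cf_s(\theta s)$. On its complement, $|Z_k|\le1/\sigma\le2\sqrt n$. Thus
\begin{equation}\label{D2}
R_s\le Cf_s(\theta s)+C\sqrt n\,\max_k\E\big[f_s(\Sigma_k);\ \Sigma_k<\theta s\big].
\end{equation}
Choose $\lambda>0$ with $\psi(\lambda)\le(1-\theta)\lambda/2$. By Lemma \ref{prob},
\begin{equation}\label{tail}
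\PP(\Sigma_k<\theta s+j\eta)\le e^{j\lambda-(1-\theta)\lambda n/2},\qquad j=0,1.
\end{equation}
The case $j=0$ proves \eqref{D1}.

For the last assertion take $\theta=1/2$. By \eqref{dil}, $f_s(s/2)\le4\Omega$. We claim that
\begin{equation}\label{loggrowth}
f_s(r)\le Cn\Omega\,(1+\log(s/r)),\qquad0<r\le s.
\end{equation}
Indeed, $\|(I-T(\rho))^2T(\rho)x\|\le Cn\Omega$ for $\rho\le s$, by \eqref{elem} and \eqref{sigma}. Put $y_j:=T(2^{-j}s)x-T(2^{1-j}s)x$ for $j\ge1$. With $\rho=2^{-j-1}s$ we have
\[
2y_{j+1}-y_j=(2+T(\rho))(I-T(\rho))^2T(\rho)x.
\]
Hence $\|q_h(A)^2y_{j+1}\|\le\frac12\|q_h(A)^2y_j\|+Cn\Omega$, while $\|q_h(A)^2y_1\|\le8\Omega$. So $\|q_h(A)^2y_j\|\le Cn\Omega$ for all $j$. Summing over $j$ and using the monotonicity of $f_s$, we get \eqref{loggrowth}.

By Fubini's theorem, the integral condition on $g$ means that $\E\log^+(1/\xi_1)<\infty$. The event $\{\Sigma_k<s/2\}$ is empty for $k=0$. For $k\ge1$ we have $s/\Sigma_k\le n/\xi_1$, and the event is contained in $\{\Sigma_k-\eta\xi_1<s/2\}$. The latter is independent of $\xi_1$ and has probability $\PP(\Sigma_{k-1}<s/2+\eta)$. By \eqref{tail} and \eqref{loggrowth}, the second term in \eqref{D2} is at most
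\[
Cn^{3/2}e^{-\lambda n/4}\big(1+\log n+\E\log^+(1/\xi_1)\big)\Omega\le C\Omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainG}]
Part (iii) is Proposition \ref{converse} combined with Lemma \ref{modulus}.

The function $n\psi(sz/n)\in\mathcal P$ takes the value $1$ at $z=1/h$. So Corollary \ref{realization}(i)--(iii) gives
\[
\cK_n\asymp\Omega+\mathcal J,\qquad\mathcal J:=\sup_{0<s\le t}\|J_s(A)T(s)x\|.
\]
By \eqref{D1} with $\theta=1/2$,
\[
|\cE_n-\mathcal J|\le\sup_{0<s\le t}R_s\le C\big(\Omega+e^{-cn}\omega(x,t)\big).
\]
Since $\Omega\le C\cE_n$, (i) follows. Under the integral condition the last term is absent, which proves the first half of (ii).

By \eqref{elem} and \eqref{sigma}, both $\cE_n$ and $\cK_n$ are at least
\begin{equation}\label{sat}
c\,\Omega\ge\frac cn\sup_{0<s\le t}\omega(T(s)x,s).
\end{equation}
If this supremum is positive, then $e^{-cn}\omega(x,t)$ is negligible for large $n$. If it is zero, then for $r\le s\le t$ the bounded sequence $(T(s+kr)x)_{k\ge0}$ is affine, hence constant. So $Ax=0$ and $\omega(x,t)=0$. This completes the proof of (ii).

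Finally, let $g''(0+)<\infty$. Then $\sigma$ is comparable to $n^{-1/2}$, and Corollary \ref{realization}(iv) gives
\begin{equation}\label{Jfin}
\|J_s(A)T(s)x\|\le Cf_s(s).
\end{equation}
Hence $\mathcal J\le C\Omega$, and (iv) follows.
\end{proof}

Theorem \ref{classical},c) is the case $g(z)=(1+z)^{-1}$ of parts (ii) and (iv).

\begin{rem}
For any $g$ satisfying \eqref{g}, Lemma \ref{division} and \eqref{Vq} give $\na{J_s/q_h}\le C$. Hence $\cE_n\le CM(\sigma_nt)^\alpha\|A^\alpha x\|$ for $0<\alpha\le1$. By Theorem \ref{mainG}(iii), the order $\sigma_n^\alpha$ is attained for the translation group. If $\psi(z)$ is comparable to $z^\gamma$ near zero, where $1<\gamma<2$, then $\sigma_n$ is comparable to $n^{1/\gamma-1}$.
\end{rem}

\subsection{Estimates at a single time}

We use Prokhorov's theorem \cite{Pr}: if a law has finite positive variance and a nonzero absolutely continuous part, then the central limit theorem for it holds in total variation.

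\begin{proof}[Proof of Theorem \ref{fixed}]
Part (i) follows from \eqref{D1} and \eqref{Jfin} with $s=t$.

For (ii) we work with functions of $w\in i\R$. By \eqref{bez}, for every $N\in\N$,
\[
q^2(1-B)=m_3(L-1),\qquad B:=m_2qL^N,\qquad m_3:=m_1-m_2q^3\sum_{j=0}^{N-1}L^j.
\]
As $n\to\infty$, the law of $Z$ approaches in total variation a centred Gaussian law whose variance depends on $n$ but stays in a compact subset of $(0,\infty)$. Lemma \ref{smoothing}, applied to these Gaussian laws, gives $\limsup_n\na{qL^N}\le CN^{-1/2}$. So we can fix $N$ and $n_0$ such that $\na B\le1/2$ for $n\ge n_0$. For $n<n_0$ the claim is trivial, since $\omega(y,h)\le4\|y\|$.

Let $n\ge n_0$. By Lemmas \ref{prob} and \ref{bezout}, $\|B\|_{(1)}+\|m_3\|_{(1)}\le C$. H\"older's inequality gives
\[
\|B\|_{(\epsilon)}\le\na B^{1-\epsilon}\|B\|_{(1)}^\epsilon\le3/4
\]
for some $\epsilon=\epsilon(g)>0$. By the Neumann series, $q^2=m_4(L-1)$ with $\|m_4\|_{(\epsilon)}\le C$.

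Write $m_4=m_5+m_6$, where the measure of $m_5$ is the restriction of that of $m_4$ to $[-(\theta-1)/\sigma,\infty)$. Then $\na{m_6}\le Ce^{-\epsilon(\theta-1)/\sigma}\le Ce^{-c\sqrt n}$. With $h=\sigma t$ we obtain
\[
e^{-\theta tz}q_h^2-\big[e^{-(\theta-1)tz}m_5(hz)\big]D_t(z)=e^{-\theta tz}m_6(hz)(L(hz)-1).
\]
The function in brackets lies in $\Wip(\C_+)$ and has norm at most $C$. So the left-hand side lies in $\Wip(\C_+)$, and its norm is at most $2\na{m_6}$. Inserting $A$ and using Lemma \ref{modulus}, we get (ii).
\end{proof}

\section{Rates for analytic and differentiable semigroups}\label{secanal}

In this section the constants may depend on $A$ and on the exponents involved. For analytic semigroups the error of Euler's formula can be identified completely. Upper bounds of this form appear in \cite{GKT}.

\begin{cor}
Let $(e^{-tA})_{t\ge0}$ be bounded analytic. Then for all $x\in X$, $t>0$ and $n\in\N$, the quantity $\sup_{0<s\le t}\|(1+sA/n)^{-n}x-e^{-sA}x\|$ lies between two positive constant multiples of
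\[
\frac1n\sup_{0<s\le t}\|s^2A^2e^{-sA}x\|.
\]
\end{cor}

\begin{proof}
Let $h=s/\sqrt n$. We have $\omega(T(s)x,h)\le Mh^2\|A^2T(s)x\|$. Conversely,
\[
h^2A^2T(2s)x=(1+hA)^2T(s)\,q_h(A)^2T(s)x,
\]
and $\|(1+hA)^2T(s)\|\le C$ because $h\le s$. Now apply Theorem \ref{classical},c).
\end{proof}

The Crandall-Pazy classes \cite{CP} fill the gap between the general and the analytic rates of \cite{GT}. A scale of rates on these classes for a different problem, the quadrature of the resolvent, was recently found in \cite{Ca}.

\begin{cor}
Let $0<\beta<1$, and suppose that $\|Ae^{-sA}\|\le Cs^{-1/\beta}$ for $0<s\le1$. Let $\alpha\in(0,2]$ and $x\in\dom(A^\alpha)$. Then the uniform error on $[0,1]$ is at most $Cn^{-\gamma}\|A^\alpha x\|$, where
\[
\gamma=\min\Big(1,\frac\alpha{2-\beta}\Big)
\]
for the Yosida and Dunford-Segal approximations, and
\[
\gamma=\min\Big(1,\frac\alpha{2-2\beta}\Big)
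\]
for Euler's approximation. These exponents cannot be improved.
\end{cor}

\begin{proof}
By the moment inequality, $\|A^{2-\alpha}T(s)\|\le Cs^{-(2-\alpha)/\beta}$. Hence
\[
\omega(T(s)x,h)\le C\min\big(h^\alpha,h^2s^{-(2-\alpha)/\beta}\big)\|A^\alpha x\|.
\]
Let $h=h(s)$ be the step in Theorem \ref{classical}. Put $h_*:=n^{-1/(2-\beta)}$ in cases a) and b), put $h_*:=n^{-1/(2-2\beta)}$ in case c), and let $s_*:=h_*^\beta$. Then $h_*\le h(s_*)\le2h_*$. For $s\le s_*$ use the first term of the minimum. On $[s_*,1]$ the second term is comparable to a constant times a power of $s$, so it suffices to estimate it at the endpoints. This gives the bound $C\max(h_*^\alpha,1/n)\|A^\alpha x\|$.

For sharpness, let $A$ be multiplication by $\xi^\beta+i\xi$ on $L^2(1,\infty)$. It satisfies the hypothesis. Evaluating the symbol at $\xi=1/h_*$ gives
\[
\|(I-T(h_*))^2T(s_*)A^{-\alpha}\|\ge ch_*^\alpha .
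\]
Also, $\omega(T(1)x,n^{-1/2})\ge c(x)/n$ for $x\ne0$. The lower estimates of Theorem \ref{classical} finish the proof.
\end{proof}

Theorem \ref{fixed} yields inverse results which need no uniformity in time.

\begin{cor}
Let $F_n(t):=(1+tA/n)^{-n}-e^{-tA}$.
\begin{itemize}
\item[(i)] Let $x\in X$ and $\alpha\in(0,2]$. Then $\|F_n(t)x\|=O(n^{-\alpha/2})$ for each $t>0$ if and only if $\omega(e^{-tA}x,h)=O(h^\alpha)$, $h\to0$, for each $t>0$.
\item[(ii)] If there is $\epsilon>0$ such that $\|F_n(t)\|=O(n^{-\epsilon})$ for each $t>0$, then $e^{-tA}X\subset\dom(A)$ for all $t>0$. Conversely, the latter property implies $\|F_n(t)\|=O(1/n)$ for each $t>0$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is immediate from Theorem \ref{fixed}. In (ii) we may assume that $\epsilon<1$. By (i), $\omega(T(t)x,h)=O(h^{2\epsilon})$ for all $x\in X$ and $t>0$. Every $y$ with $\omega(y,h)=O(h^{2\epsilon})$ belongs to $\dom(A^\epsilon)$; see \cite{Ko}. Hence $T(t)X\subset\dom(A^\epsilon)$, and so $T(kt)X\subset\dom(A^{k\epsilon})\subset\dom(A)$ for $k\ge1/\epsilon$. Here $t>0$ is arbitrary. For the converse, note that $A^2T(t/2)$ is bounded and apply Theorem \ref{fixed}(i).
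\end{proof}

\section{Optimality of the remainder terms}

By \eqref{sat}, no formula satisfying \eqref{g} has uniform error $o(1/n)$ on a vector $x$ unless $Ax=0$. It remains to show that the remainders in Theorems \ref{mainG} and \ref{fixed} are needed.

\begin{exa}\label{exlog}
Let $g=\mathcal L\nu$ satisfy \eqref{g} and $\int_1^\infty g(z)z^{-1}dz=\infty$. Equivalently, $\int\log^+(1/r)\,\nu(dr)=\infty$. Let $T$ be the left shift semigroup on the space of bounded uniformly continuous functions on $[0,\infty)$. Take $n=t=1$ and
\[
x_\epsilon(r):=\log\frac{r+\epsilon}{r+1},\qquad0<\epsilon<1.
\]
Since $0\le x_\epsilon'(r)\le1/r$, we have $\|\psi(sA)T(s)x_\epsilon\|\le2s\|AT(s)x_\epsilon\|\le2$. So $\cK_1\le2$. On the other hand, by monotone convergence,
\[
\cE_1\ge\Big|\int x_\epsilon\,d\nu-x_\epsilon(1)\Big|\to\infty,\qquad\epsilon\to0.
\]
Thus $\cE_n\asymp\cK_n$ holds for all $n$ and all semigroups exactly when the integral in Theorem \ref{mainG}(ii) converges.
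\end{exa}

\begin{exa}\label{exzero}
We have $\zeta-\log(1+\zeta)=\zeta^2/2+O(\zeta^3)$ near zero. So for large $n$ the equation $\zeta-\log(1+\zeta)=2\pi i/n$ has a solution $\zeta_n$ with
\[
z_n:=n\zeta_n=(1+i+o(1))\sqrt{2\pi n}.
\]
Then $(1+z_n/n)^{-n}=e^{-z_n}$. Take $X=\C$, $A=z_n$ and $x=t=1$. The error of Euler's formula is zero, whereas
\[
\omega(e^{-\theta A}x,n^{-1/2})\ge|1-e^{-z_n/\sqrt n}|^2e^{-\theta\re z_n}=e^{-(\theta\sqrt{2\pi}+o(1))\sqrt n}.
\]
Hence the supremum over $s$ in Theorem \ref{classical},c) cannot be removed, and the remainder in Theorem \ref{fixed}(ii) is optimal up to the value of $c$.
\end{exa}

\end{document}
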